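\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\e{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}

\begin{document}
\title[The optimal gradient estimate]{The optimal gradient estimate for isotropic elliptic equations on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the gradient at a given height for solutions of a quasilinear isotropic elliptic equation on a complete manifold with $\Ric\ge(n-1)\kappa$, for every real $\kappa$ and without bounded geometry. The bound is defined by an ordinary differential equation. Whenever it is uniformly finite, it is attained by symmetric solutions in the space form of curvature $\kappa$, and so is optimal. We also determine the warped product models for which comparison with an arbitrary symmetric solution is valid. There are none when $\kappa>0$, which answers a question of Andrews and Xiong.
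\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold without boundary, with $n\ge2$ and $\Ric\ge(n-1)\kappa$ for some $\kappa\in\R$. We fix a compact interval $I=[s_-,s_+]$ and study functions $u:M\to I$ satisfying
\begin{equation}\label{pde}
\alpha(u,|Du|)\,u_{\nu\nu}+\beta(u,|Du|)\,(\Delta u-u_{\nu\nu})+q(u,|Du|)=0,
\end{equation}
where $\nu=Du/|Du|$ and $u_{\nu\nu}=D^2u(\nu,\nu)$. The coefficients are continuous on $I\times(0,\infty)$ and locally Lipschitz in the second variable, uniformly in the first, and $\alpha,\beta>0$. A \emph{solution} is a continuous viscosity solution, with no condition imposed on test functions whose gradient vanishes.

A function $\varphi(z)$ with $\varphi'>0$ solves \eqref{pde} for a warped product metric $dz^2+\rho(z)^2g^\Sigma$ precisely when
\begin{equation}\label{ode}
\alpha(\varphi,\varphi')\varphi''+(n-1)\frac{\rho'}{\rho}\beta(\varphi,\varphi')\varphi'+q(\varphi,\varphi')=0.
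\end{equation}
Here $\varphi$ and $\rho>0$ are $C^2$ on an interval with end points $-\infty\le a<b\le\infty$, and $\varphi$ has values in $I$. We call $\varphi$ a \emph{submodel} if $\rho''+\kappa\rho\le0$, that is, if $\Ric(\partial_z,\partial_z)\ge(n-1)\kappa$. We call it a \emph{model} if equality holds, and \emph{Neumann} if $\varphi'\to0$ at both ends. Its \emph{profile} is $\varphi'\circ\varphi^{-1}$, extended by zero to $I$. Put
\[
\Gamma(s)=\sup\{G(s):G\text{ is the profile of a Neumann submodel}\}\in[0,\infty],
\]
with $\sup\emptyset=0$. This function depends only on the equation, $n$, $\kappa$ and $I$. The main result of the paper is as follows.

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] Every Lipschitz solution $u:M\to I$ satisfies $|Du|\le\Gamma(u)$ almost everywhere, and
\begin{equation}\label{twopoint}
\int_{u(x)}^{u(y)}\frac{ds}{\Gamma(s)}\le d(x,y)\qquad\text{for all }x,y\in M.
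\end{equation}
\item[(b)] Suppose $\Gamma$ is bounded. Then it is continuous and vanishes at $s_\pm$. On each component of $\{\Gamma>0\}$ it is the profile of a single Neumann model. The simply connected space form of curvature $\kappa$ carries a $C^1$ solution which takes every value in this component and has $|Du|\equiv\Gamma(u)$.
\end{enumerate}
\end{thm}

The next result supplies the two boundedness hypotheses. A \emph{barrier} is a solution $\varphi$ of \eqref{ode} which maps a compact interval $[a,b]$ onto $I$ and satisfies
\[
\varphi'>0,\qquad \rho''+\kappa\rho\ge0,\qquad(\rho'/\rho)'\ge0\qquad\text{on }[a,b].
\]

\begin{thm}\label{barrier}
\begin{enumerate}
\item[(a)] Let $\varphi$ be a barrier with inverse $\psi$. Then $\Gamma\le\varphi'\circ\psi$, and every uniformly continuous solution satisfies
\begin{equation}\label{AX}
\psi(u(y))-\psi(u(x))\le d(x,y)\qquad\text{for all }x,y\in M.
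\end{equation}
In particular both parts of Theorem \ref{main} apply.
\item[(b)] Suppose that for some $K\ge1$,
\begin{equation}\label{growth}
\beta(s,t)\le K\alpha(s,t),\qquad|q(s,t)|\le K\alpha(s,t)t^2\qquad(s\in I,\ t\ge K).
\end{equation}
Then a barrier exists and every solution is Lipschitz.
\end{enumerate}
\end{thm}

Condition \eqref{growth} holds, for instance, for $\Delta_pu+q(u)=0$ with any $p>1$ and any continuous $q$. For semilinear equations one model covers the whole range.

\begin{corr}\label{semi}
Let $q$ be locally Lipschitz, and let $u$ be a bounded nonconstant $C^2$ solution of $\Delta u+q(u)=0$ on $M$. Then there is a Neumann model $\varphi$ mapping an interval $(a,b)$ onto $(\inf u,\sup u)$ whose profile $G$ satisfies $|Du|\le G(u)$. Moreover $b-a\le\operatorname{diam}M$.
\end{corr}

The closest earlier work is that of Andrews and Xiong \cite{AX}. They proved \eqref{AX} on compact manifolds for two kinds of barrier: $\kappa=0$ with $\rho=1$, and $\kappa<0$ with $\rho''+\kappa\rho=0$ and $(\rho'/\rho)'>0$. Their extension to noncompact manifolds assumes bounded geometry. Theorem \ref{barrier} needs only the Ricci bound, and Theorem \ref{main} replaces the slope of the barrier by the smallest possible function. Their conditions on the coefficients are compared with ours in Remark \ref{coeff}.

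Estimates of this type began with Modica's inequality $|Du|^2\le2Q(u)$ for $\Delta u=Q'(u)$ with $Q\ge0$ \cite{Mod}; see \cite{CGS} for quasilinear equations and \cite{RR} for manifolds. For $\kappa=0$ the barriers with profile $\sqrt{2Q+\e}$ give $\Gamma\le\sqrt{2Q}$, and $\Gamma$ vanishes at both ends of $I$ even when $Q$ does not. For $q(u)=\lambda u$ on a compact manifold, Corollary \ref{semi} is the comparison of Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}; see \cite{NV} for $p$-eigenfunctions.

More recently, Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM} compared solutions of semilinear Dirichlet problems with radial ones, under conditions on the source. For positive solutions of $-\Delta_pu=f(u)>0$ with $\kappa<0$ and subcritical $f$, the sharp bound at each height was found by Sun \cite{Sun} when $p=2$, and by Hao and Wang \cite{HW} and Han, Sun, Wang and Zhang \cite{HSWZ}. These three papers do not assume that the solution is bounded, as we do. On the other hand, Theorem \ref{main} has no condition on the sign of $\kappa$ or on the sign or growth of $q$, and needs no divergence structure.

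Andrews and Xiong asked whether \eqref{AX} holds for arbitrary models when $\kappa>0$. They obtained it for $C^3$ solutions when the model lies in a smooth family whose slopes become uniformly large \cite[Section 5]{AX}. In general the answer is no.

\begin{thm}\label{counter}
Let $\rho>0$ satisfy $\rho''+\kappa\rho=0$ and $(\rho'/\rho)'<0$ on a compact interval $[a,b]$. Then there are a smooth function $q$, a model $\varphi$ for $\Delta u+q(u)=0$ with warping factor $\rho$ and $\varphi'>0$ on $[a,b]$, and a smooth solution $u$ with range $\varphi([a,b])$ for which \eqref{AX} fails. The manifold is $S^n$ with a metric of sectional curvature at least $\kappa$, which is round if $\kappa>0$.
\end{thm}

For a model, $E=(\rho')^2+\kappa\rho^2$ is constant and $(\rho'/\rho)'=-E/\rho^2$. Thus a model warping factor gives \eqref{AX} for all equations on compact manifolds if and only if $E\le0$. This never happens when $\kappa>0$.

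Manifolds with boundary are not treated here. We also leave open whether uniform continuity can be omitted in Theorem \ref{barrier}(a) when $M$ is noncompact and \eqref{growth} fails.

Section \ref{sec2} fixes notation. Section \ref{sec3} contains a two-point comparison principle and the proof of Theorem \ref{barrier}. Theorem \ref{main} and Corollary \ref{semi} are deduced in Section \ref{sec4}. In Section \ref{sec5} we prove Theorem \ref{counter}, show that the semilinear estimate is also sharp for smooth solutions on closed manifolds, and describe the case of equality.

\section{Preliminaries}\label{sec2}

\subsection{Semijets and the maximum principle}
We use the semijets $\mathcal J^{2,\pm}$ of \cite{CIL} and their closures $\bar{\mathcal J}^{2,\pm}$. For a solution $u$, the left side of \eqref{pde} is nonnegative at each $(p,X)\in\bar{\mathcal J}^{2,+}u(x)$ with $p\ne0$, and nonpositive at each such element of $\bar{\mathcal J}^{2,-}u(x)$. If $\varphi\in C^2$ and $\varphi'>0$, a jet $(p,X)$ of $v$ gives the jet $(\varphi'p,\varphi'X+\varphi''p\otimes p)$ of $\varphi\circ v$.

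The following is \cite[Theorem 3.2]{CIL}, read in normal coordinates. Let $v$ be continuous, let $\Phi$ be $C^2$, and suppose $v(y)-v(x)-\Phi(x,y)$ has a local maximum at $(x_0,x_1)$. For each $\delta>0$ there are $(-D_x\Phi,X_0)\in\bar{\mathcal J}^{2,-}v(x_0)$ and $(D_y\Phi,X_1)\in\bar{\mathcal J}^{2,+}v(x_1)$ such that
\begin{equation}\label{ishii}
X_1(V_1,V_1)-X_0(V_0,V_0)\le D^2\Phi(V,V)+\delta|V|^2\quad\text{for all }V=(V_0,V_1).
\end{equation}

\subsection{Profiles}
Write $m=n-1$ and
\[
R(h)=-\frac{h^2}{m}-m\kappa,\qquad
F(s,t,h)=-\frac{q(s,t)+\beta(s,t)\,t\,h}{\alpha(s,t)\,t}.
\]
The function $F$ is locally Lipschitz in $(t,h)$ and strictly decreasing in $h$. For a positive $C^1$ function $G$ on a subinterval of $I$, set
\[
H_G=-\frac{\alpha(s,G)GG'+q(s,G)}{\beta(s,G)G},\qquad\text{so that}\qquad G'=F(s,G,H_G).
\]
If $G$ is the profile of $\varphi$, then \eqref{ode} says that $H_G\circ\varphi=m\rho'/\rho$, and hence
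\begin{equation}\label{riccati}
\big(GH_G'-R(H_G)\big)\circ\varphi=m(\rho''+\kappa\rho)/\rho.
\end{equation}
Conversely, each $G$ with $H_G\in C^1$ arises in this way: solve $\varphi'=G(\varphi)$, and then $m\rho'/\rho=H_G\circ\varphi$.

\subsection{A conformal exhaustion}
A complete manifold with Ricci curvature bounded below has a smooth proper function $r\ge0$ with $|Dr|$ and $|\Delta r|$ bounded \cite[Chapter I, Theorem 4.2]{SY}. Composing it with slowly varying cutoffs gives, for small $\e>0$, smooth compactly supported functions $\zeta=\zeta_\e:M\to[0,1]$ with
\[
|D\zeta|\le\e,\qquad|\Delta\zeta|\le\e,
\]
which equal $1$ on any given compact set once $\e$ is small.

Let $\Omega$ be the component of $\{\zeta>0\}$ containing a fixed base point. Put $\tilde g=\zeta^{-2}g$ on $\Omega$, with distance $\tilde d$. The function $\log\zeta$ is $\e$-Lipschitz for $\tilde d$. Therefore $\tilde g$ is complete, and
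\begin{equation}\label{dist}
d(x,y)\le\min\{1,\zeta(x)e^{\e\tilde d(x,y)}\}\,\tilde d(x,y).
\end{equation}
For fixed $x,y$ we have $\tilde d(x,y)=d(x,y)$ when $\e$ is small.

\section{Complete manifolds and comparison with a barrier}\label{sec3}

The comparison principle below can make use of a gradient bound $1/w$ that is already known. This is what will allow us to treat models with $\rho'/\rho$ decreasing.

Let $J=[s_0,s_1]\subset I$. A \emph{test pair} $(G,w)$ on $J$ consists of a positive $G\in C^1(J)$ and a continuous $w$, either positive or identically zero, such that $H=H_G$ is $C^1$ and
\begin{equation}\label{test}
H'\ge R(H)/G,\qquad H'>wR(H)\qquad\text{on }J.
\end{equation}
An end point of $J$ is \emph{inner} if it differs from $s_\pm$.

\begin{prop}\label{comp}
Let $u$ be a uniformly continuous solution and $(G,w)$ a test pair on $J$. Put $u_J=\min\{\max\{u,s_0\},s_1\}$ and $v=\int_{s_0}^{u_J}ds/G$. Assume that
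\begin{enumerate}
\item[(i)] $\int_{s_0}^{u_J}w\,ds$ is $1$-Lipschitz on $M$;
\item[(ii)] $v$ has Lipschitz constant less than $1$ near each point where $u$ equals an inner end point of $J$.
\end{enumerate}
Then $v$ is $1$-Lipschitz.
\end{prop}

The proof rests on the next lemma. For $\zeta=1$ it is the computation of \cite[Section 3]{AX}, which builds on \cite{AC,LW}. Integrating by parts along a geodesic of a conformal metric is a device from the theory of stable minimal hypersurfaces \cite{FC,ShY}. Here it removes the need for any bound on the Hessian of $\zeta$.

\begin{lem}\label{jets}
Let $v$ be bounded and continuous on $M$. Let $\omega\in C^2[0,\infty)$ be unbounded, with $\omega(0)=0$ and $\omega'>0$. Suppose that
\[
Z(x,y)=v(y)-v(x)-\omega(\tilde d(x,y))
\]
is positive somewhere on $\Omega\times\Omega$. Then $Z$ attains its maximum at some $(x_0,x_1)$ with $x_0\neq x_1$.

Let $\gamma:[0,l]\to\Omega$ be a minimizing unit speed $\tilde g$-geodesic from $x_0$ to $x_1$, let $\lambda=\omega'(l)$, and let $j\in C^2[0,l]$ be positive. There are jets $(p_0,X_0)\in\bar{\mathcal J}^{2,-}v(x_0)$ and $(p_1,X_1)\in\bar{\mathcal J}^{2,+}v(x_1)$ for the metric $g$, with $|p_i|=\lambda/\zeta(x_i)$, such that the numbers
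\[
N_i=\frac{\zeta(x_i)^2}{\lambda}X_i(\nu_i,\nu_i),\qquad
T_i=\frac{\zeta(x_i)^2}{\lambda}\tr X_i-N_i,\qquad\text{where }\nu_i=\frac{p_i}{|p_i|},
\]
satisfy, with $C=C(n)$,
\begin{align}
\max\{N_1,-N_0\}&\le\omega''(l)/\lambda+C\e,\label{normal}\\
j(l)^2T_1-j(0)^2T_0&\le m\int_0^l\big((j')^2-\kappa\zeta(\gamma)^2j^2\big)\,d\tau+C\e\|j\|^2.\label{tangent}
\end{align}
Here $\|j\|^2=j(0)^2+j(l)^2+\int_0^l(j^2+(j')^2)\,d\tau$.
\end{lem}

\begin{proof}
Along a maximizing sequence $(x,y)$ the distance $\tilde d(x,y)$ is bounded. If $\zeta(x)\to0$ along a subsequence, then $d(x,y)\to0$ by \eqref{dist}. Since $v$ is uniformly continuous on $\overline\Omega$, this would give $\limsup Z\le0$. So the sequence stays in a compact subset of $\Omega\times\Omega$, and the maximum is attained. It is positive, so $x_0\ne x_1$.

We first work in $\tilde g$. Take a parallel orthonormal frame $e_1,\dots,e_n=\gamma'$ along $\gamma$. It defines normal coordinates $x^k$ about $x_0$ and $y^k$ about $x_1$. Let $\mathcal L(x,y)$ be the length of the curve $\tau\mapsto\exp_{\gamma(\tau)}Y(\tau)$, where
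\[
Y=\sum_{k<n}\Big(\frac{l-\tau}{l}\frac{x^k}{j(0)}+\frac\tau l\frac{y^k}{j(l)}\Big)j\,e_k
+\Big(\frac{l-\tau}{l}x^n+\frac\tau ly^n\Big)e_n.
\]
Near $(x_0,x_1)$ the function $\mathcal L$ is smooth and $\mathcal L\ge\tilde d$, with equality at that point. So \eqref{ishii} applies to $\Phi=\omega\circ\mathcal L$. It gives $\tilde g$-jets $(p_i,\tilde X_i)$ with $p_i=\lambda\tilde g(e_n,\cdot)$.

On $V=(e_n,0)$ and on $V=(0,e_n)$ the Hessian of $\Phi$ equals $\omega''(l)$. By the second variation formula, its values on $V=(j(0)e_k,j(l)e_k)$, $k<n$, add up to
\[
\lambda\int_0^l\big(m(j')^2-j^2\widetilde\Ric(\gamma',\gamma')\big)\,d\tau.
\]
Put $\xi=-\log\zeta$ and denote its derivatives along $\gamma$ by primes, so that $|\xi'|\le\e$. The conformal change formulae are
\begin{align*}
\tilde D^2f&=D^2f-d\xi\otimes df-df\otimes d\xi+\langle D\xi,Df\rangle g,\\
\widetilde\Ric&=\Ric-(n-2)(D^2\xi-d\xi\otimes d\xi)-(\Delta\xi+(n-2)|D\xi|^2)g.
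\end{align*}
Since $\xi''=\tilde D^2\xi(\gamma',\gamma')$ and $|\gamma'|_g=\zeta$, they give
\begin{align*}
\widetilde\Ric(\gamma',\gamma')&=\Ric(\gamma',\gamma')-(n-2)(\xi''+(\xi')^2)+\zeta\Delta\zeta-|D\zeta|^2\\
&\ge m\kappa\zeta^2-(n-2)\xi''-n\e.
\end{align*}
Integration by parts shows that $|\int_0^l\xi''j^2\,d\tau|\le\e\|j\|^2$. Finally, the first formula converts $\tilde X_i$ into a $g$-jet $X_i$ with
\[
N_i=\lambda^{-1}\tilde X_i(e_n,e_n)+\xi',\qquad
T_i=\lambda^{-1}\sum_{k<n}\tilde X_i(e_k,e_k)-m\xi'.
\]
Taking $\delta$ small in \eqref{ishii} proves \eqref{normal} and \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Suppose that $S=\sup(v(y)-v(x)-d(x,y))>0$. Apply Lemma \ref{jets} with $\omega(\tau)=\tau$, and let $S_\e=\max Z$. Then $S_\e\to S$ as $\e\to0$.

We have $l\le\operatorname{osc}v$. Also $v(x_1)-v(x_0)\ge S_\e$, so by uniform continuity $l\ge d(x_0,x_1)$ is bounded away from zero. Since $d(x_0,x_1)\le\int_0^l\zeta(\gamma)\,d\tau$,
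\[
\int_0^l(1-\zeta(\gamma))\,d\tau\le S-S_\e\to0.
\]
As $\zeta\circ\gamma$ is $\e$-Lipschitz, it tends to $1$ uniformly.

Next we choose $j$. Put $u_i=u_J(x_i)$. By (i),
\[
\int_{u_0}^{u_1}w\,ds\le l=\int_{u_0}^{u_1}\frac{ds}G-S_\e.
\]
Hence there is $\theta\in[0,1)$ such that $\mu=\theta/G+(1-\theta)w$ has integral $l$ over $[u_0,u_1]$. The function $\mu$ is positive because $l>0$. From $(1-\theta)\int_{u_0}^{u_1}(1/G-w)\,ds=S_\e$ we get
\begin{equation}\label{gap}
(1-\theta)(u_1-u_0)\ge S_\e\min_JG.
\end{equation}
Identify $s\in[u_0,u_1]$ with $\tau=\int_{u_0}^s\mu\in[0,l]$, and define
\[
h(\tau)=H(s),\qquad j(\tau)=\exp\Big(\frac1m\int_0^\tau h\Big).
\]
Then $j$, $1/j$ and $j'$ are bounded independently of $\e$.

The jets given by Lemma \ref{jets} have $|p_i|\ge1$. The function $v$ is locally constant where $u\notin J$, and (ii) excludes the inner end points. So $u=u_J$ near $x_0$ and $x_1$. By the chain rule for jets, the equation at $x_1$ gives
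\[
\alpha\,G(u_1)\big(N_1+G'(u_1)\big)+\beta\,G(u_1)T_1+\zeta(x_1)^2q\ge0,
\]
with the coefficients evaluated at $(u_1,G(u_1)/\zeta(x_1))$. By \eqref{normal} and continuity, $T_1\ge h(l)-o(1)$. In the same way $T_0\le h(0)+o(1)$.

We insert these bounds in \eqref{tangent} and use the identity
\[
(j^2h)'-m\big((j')^2-\kappa j^2\big)=j^2\big(h'-R(h)\big).
\]
The result is
\[
\int_{u_0}^{u_1}j^2\big(H'-\mu R(H)\big)\,ds=\int_0^lj^2\big(h'-R(h)\big)\,d\tau\le o(1).
\]
But $H'-\mu R(H)\ge(1-\theta)\min_J(H'-wR(H))$ by \eqref{test}. By \eqref{gap} the left side therefore has a positive lower bound independent of $\e$. This is a contradiction.
\end{proof}

Submodels obey the same principle.

\begin{lem}\label{oned}
Let $(G,w)$ be a test pair on $J$, and let $G_1$ be the profile of a Neumann submodel. If $wG_1\le1$ on $J$ and $G_1<G$ at the inner end points, then $G_1\le G$ on $J$.
\end{lem}

\begin{proof}
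Since $G_1(s_\pm)=0$, we have $G_1<G$ at both ends of $J$. Suppose $(c_0,c_1)$ is a component of $\{G_1>G\}$, and put $y=H_G-H_{G_1}$. Comparing the derivatives of $G$ and $G_1$ at the ends gives $y(c_0)\ge0\ge y(c_1)$.

On $(c_0,c_1)$ we have $w\le1/G_1<1/G$, so \eqref{test} implies $H_G'>R(H_G)/G_1$. Also $H_{G_1}'\le R(H_{G_1})/G_1$ by \eqref{riccati}. Thus $y'>ky$ for a bounded continuous function $k$. This forces $y(c_1)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
(a) Let $G_0$ be the profile of the barrier and $H_0=H_{G_0}$. By \eqref{riccati} and the definition of a barrier, $e=H_0'-R(H_0)^+/G_0\ge0$. For small $\delta>0$ solve
\[
G'=F(s,G,H),\qquad H'=R(H)^+/G+e(s)+\delta
\]
with the initial values of $(G_0,H_0)$ at $s_-$. The solution exists on $I$ and converges uniformly to $(G_0,H_0)$ as $\delta\to0$. Moreover $(G,0)$ is a test pair on $I$, which has no inner end points. Apply Proposition \ref{comp} and Lemma \ref{oned}, and let $\delta\to0$.

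(b) The constant $h_0=m\sqrt{|\kappa|}$ has $R(h_0)\le0$, and $|F(s,t,h_0)|\le K(t+h_0)$ for $t\ge K$. So the solution of $G'=F(s,G,h_0)$ with large initial value exists and stays above $K$ on all of $I$. It is the profile of a barrier.

Now let $u$ be a solution. Put $k=K+2$ and $\omega(\tau)=k^{-1}\log(1+L\tau)$, so that $\omega''=-k(\omega')^2$. Choose $L$ so large that $\omega(l)\le|I|$ implies
\[
l\le1,\qquad\omega'(l)\ge K(m|\kappa|+1).
\]
Take $\e$ with $3C\e\le1$. Suppose $u(y)-u(x)-\omega(\tilde d(x,y))$ is positive somewhere, and apply Lemma \ref{jets} to $u$ with $j=1$. At the maximum $\omega(l)\le|I|$, so $|p_i|\ge\lambda\ge K$ and $N_1\le-(K+1)\lambda$. The equation at $x_1$ and \eqref{growth} give
\[
\beta T_1\ge-\alpha N_1-|q|\,\zeta(x_1)^2/\lambda\ge\alpha\lambda,
\]
so $T_1\ge\lambda/K$. Likewise $T_0\le-\lambda/K$. But \eqref{tangent} gives $T_1-T_0\le m|\kappa|+1\le\lambda/K$, a contradiction. Letting $\e\to0$, we obtain $u(y)-u(x)\le\omega(d(x,y))\le Ld(x,y)$.
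\end{proof}

\begin{rem}\label{coeff}
In \cite{AX} the coefficients are only continuous, with $\alpha\ge0$ and $\beta>0$. The proof of Proposition \ref{comp} uses no more than this, so \eqref{AX} holds in that generality for barriers with $(\rho'/\rho)'>0$.

For $\rho=1$ further assumptions are needed, even on a flat torus. If $\alpha=q=0$, every smooth function of one coordinate is a solution and every $\varphi$ solves \eqref{ode}. For $\alpha=\beta=1$, take a smooth even periodic $u(x^1)$, strictly monotone on a half period, with $\max|u'|>1$ and with $u''=0$ wherever $|u'|=1$. By Tietze's theorem there is a continuous $q$ with $q(u,|u'|)=-u''$ and $q(\cdot,1)=0$. Then \eqref{AX} fails for $\varphi(z)=z$.
\end{rem}

\section{The optimal estimate for an arbitrary lower Ricci bound}\label{sec4}

We say that an upper semicontinuous function $P:I\to[0,\Lambda]$, where $\Lambda<\infty$, has the \emph{comparison property} if the following holds. Whenever $(G,w)$ is a test pair on $J\subset I$, with $wP\le1$ on $J$ and $P<G$ at the inner end points, we have $P\le G$ on $J$.

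\begin{prop}\label{dominate}
If $P$ has the comparison property, then it is continuous and $P(s_\pm)=0$. Each component of $\{P>0\}$ is the range of a Neumann submodel whose profile is at least $P$ there, and for which $\rho''+\kappa\rho=0$ wherever $\varphi'\le\Lambda$.
\end{prop}

We deduce the main results from this before proving it.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Define
\[
P(s)=\lim_{\delta\to0}\ \operatorname*{ess\,sup}_{\{|u-s|<\delta\}}|Du|.
\]
This function is bounded and upper semicontinuous. Using intervals with rational end points, one sees that $|Du|\le P(u)$ almost everywhere. The hypotheses in the comparison property imply (i) and (ii) of Proposition \ref{comp}. That proposition gives $|Du|\le G(u)$ almost everywhere on $\{u\in J\}$. Hence $P\le G$ away from the inner end points, where it holds by assumption.

So $P$ has the comparison property. By Proposition \ref{dominate} it is continuous and $P\le\Gamma$. For $\eta>0$ the function $\int_{s_-}^u ds/(P+\eta)$ is $1$-Lipschitz, and letting $\eta\to0$ gives \eqref{twopoint}.

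(b) Let $P$ be the upper semicontinuous envelope of $\Gamma$, and $\Lambda=\sup\Gamma$. By Lemma \ref{oned}, $P$ has the comparison property. On a component of $\{P>0\}$, the profile $G$ from Proposition \ref{dominate} satisfies $G\le\Gamma\le P\le G$. Hence $\Gamma=P$ on $I$. Since $G\le\Lambda$, it is the profile of a model $\varphi$.

Scale $\rho$ so that $E=(\rho')^2+\kappa\rho^2$ is $1$, $0$ or $-1$, and let $\Sigma$ be $S^{m}$, $\R^{m}$ or $\mathbb H^{m}$ accordingly. Over the maximal interval on which $\rho$ stays positive, $dz^2+\rho^2g^\Sigma$ is the space form of curvature $\kappa$ with at most two points removed. Extend $\varphi(z)$ by constants. The resulting function is $C^1$ and solves \eqref{pde} classically wherever its gradient is nonzero. It is the required solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
Take $I=[\inf u,\sup u]$. By Theorems \ref{main} and \ref{barrier}(b), it suffices to find for each $s\in(s_-,s_+)$ a point where $u=s$ and $Du\ne0$. If $q(s)\ge0$, then $y=u-s$ satisfies $\Delta y\le Cy$ on $\{y>0\}$. Hopf's lemma gives $Du\neq0$ at a point where a small ball inside this set touches its boundary. If $q(s)<0$, use $y=s-u$.
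\end{proof}

The remaining argument adapts the classical shooting method between lower and upper solutions. The function $P$ serves as the lower solution, although it satisfies no differential inequality a priori.

\begin{proof}[Proof of Proposition \ref{dominate}]
\textbf{Step 1: Continuity.}
Fix small $\eta,\delta>0$. Let $H(s)=s-A$, with $A$ so large that $R(H)\le0$ and $F(s,t,H(s))\ge(\Lambda+2)/\delta$ on $I\times[\eta,\Lambda+2]$. Let $L$ be the maximum of $F(s,t,H(s))$ on this set.

Take $s_0\in[s_-,s_+-\delta]$ and $p\in[\eta,\Lambda+1]$, with $p>P(s_0)$ unless $s_0=s_-$. The solution of $G'=F(s,G,H)$ with $G(s_0)=p$ reaches $\Lambda+2$ at some $s_1<s_0+\delta$. Since $(G,0)$ is a test pair on $[s_0,s_1]$, we have $P\le G$ there. It follows that
\[
P(s)\le p+L(s-s_0)\qquad(s_0\le s\le s_+).
\]
The choice $H(s)=s+A$ gives the corresponding estimate to the left of a point.

Hence $P(s_\pm)\le\eta$, and $\max\{P,\eta\}$ is Lipschitz on $[s_-+\delta,s_+-\delta]$. As $\eta,\delta$ are arbitrary and $P$ is upper semicontinuous, $P$ is continuous on $I$ and vanishes at $s_\pm$. It is locally Lipschitz where it is positive.

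\smallskip\noindent\textbf{Step 2: No contact from above.}
Let $G>0$ and $H=H_G$ be $C^1$ near $\sigma\in(s_-,s_+)$, with $G\ge P$ near $\sigma$ and $GH'>R(H)$ at $\sigma$. We claim that $G(\sigma)>P(\sigma)$.

Choose a compact interval $J$ centred at $\sigma$ on which both inequalities hold. For small $\eta>0$ put $\hat H=H-\eta(s-\sigma)$, and solve $\hat G'=F(s,\hat G,\hat H)$ with $\hat G(\sigma)=G(\sigma)$. The difference $y=\hat G-G$ satisfies $y'=k_1y+k_2(s-\sigma)$, with $k_1$ bounded and $k_2>0$. So $\hat G>G\ge P$ at both ends of $J$.

This remains true if we lower $\hat G(\sigma)$ slightly. If both perturbations are small, $(\hat G,1/G)$ is a test pair on $J$. The comparison property gives $P(\sigma)\le\hat G(\sigma)<G(\sigma)$.

\smallskip\noindent\textbf{Step 3: Shooting.}
Let $H_0\in C^1(I)$ be uniformly close to the continuous function $H_{\Lambda+2}$ associated with the constant $\Lambda+2$. Then the solution of $G_0'=F(s,G_0,H_0)$ with $G_0(s_-)=\Lambda+2$ satisfies $\Lambda+1<G_0<\Lambda+3$ on $I$. Fix $B\ge0$ such that
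\begin{equation}\label{top}
H_0'>R(H_0)/G_0+1-B\qquad\text{on }I.
\end{equation}
Let $(\sigma_0,\sigma_1)$ be a component of $\{P>0\}$, let $J=[s_0,s_1]\subset(\sigma_0,\sigma_1)$, and let $0<\delta<1$. We claim that the system
\begin{equation}\label{system}
G'=F(s,G,H),\qquad H'=R(H)/G-B(G-\Lambda)^++\delta
\end{equation}
has a solution on $J$ with
\begin{equation}\label{bvp}
P\le G\le G_0,\qquad G(s_0)=P(s_0)+\delta,\qquad G(s_1)=P(s_1).
\end{equation}
We prescribe $G(s_0)$ as stated and vary $h=H(s_0)$.

Let $W=\{(s,t):s\in J,\ P(s)\le t\le G_0(s)\}$. This is a compact set on which $t>0$. So there are $A,c>0$ such that, whenever $(s,G)\in W$ and $|H|\ge A$,
\[
G'H<0,\qquad|G'|\ge c\,|H'/H|,\qquad
|G'|>\operatorname{Lip}_JP+\operatorname{Lip}G_0+\frac{\Lambda+3}{|J|}.
\]
On an interval where these conditions hold, $G$ is monotone, so $\log|H|$ varies by at most $(\Lambda+3)/c$. Thus $H$ cannot blow up while the graph of $G$ lies in $W$. Also, if $|h|$ is large, then $|H|\ge A$ until the graph leaves $W$.

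Let $\mathcal A$ be the set of $h$ for which there is $s\in J$ such that the solution exists on $[s_0,s]$, satisfies $G<G_0$ there, and has $G(s)<P(s)$. This set is open. By the preceding paragraph it contains all large positive $h$. It contains no large negative $h$, since then $G$ reaches $G_0$ while staying above $P$. Let $h$ be a boundary point of $\mathcal A$, so that $h\notin\mathcal A$.

The corresponding solution cannot exist with $G>P$ on all of $J$, as the same would hold for nearby parameters. So there is a first point $\sigma\in J$ where $G$ meets $P$ or $G_0$, and $\sigma<s_1$ in the second case.

Suppose $G(\sigma)=G_0(\sigma)$. Then $G'(\sigma)\ge G_0'(\sigma)$. If equality held, we would have $H(\sigma)=H_0(\sigma)$, and $H'(\sigma)<H_0'(\sigma)$ by \eqref{top}. Then $H>H_0$ just to the left of $\sigma$. There $y=G_0-G>0$ would satisfy $y'\ge-Cy$, and could not reach zero. So $G$ crosses $G_0$ transversally. Nearby solutions then also meet $G_0$ before $P$, which contradicts $h\in\partial\mathcal A$.

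Therefore $G(\sigma)=P(\sigma)\le\Lambda$, and $GH'>R(H)$ at $\sigma$. If $\sigma<s_1$, then $G\ge P$ near $\sigma$ because $h\notin\mathcal A$, and this contradicts Step 2. So $\sigma=s_1$, which proves \eqref{bvp}.

\smallskip\noindent\textbf{Step 4: The limit.}
Since $G\le\Lambda+3$, there are $A_0,c_0>0$, independent of $J$ and $\delta$, such that $H'\le-c_0H^2$ wherever $|H|\ge A_0$. Integration gives
\[
-A_0-\frac1{c_0(s_1-s)}\le H(s)\le A_0+\frac1{c_0(s-s_0)}.
\]
Let $J$ exhaust $(\sigma_0,\sigma_1)$ and let $\delta\to0$. By \eqref{bvp} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution of \eqref{system} on $(\sigma_0,\sigma_1)$ with $\delta=0$ and $G\ge P$. By \eqref{riccati} this is the profile of a submodel, with $\rho''+\kappa\rho=0$ wherever $G\le\Lambda$.

On the left half of $(\sigma_0,\sigma_1)$, the approximating solutions have $H$ bounded below uniformly. So for each $\eta>0$ they satisfy $G'\le C_\eta$ there whenever $G\ge\eta$. Their initial values tend to $P(\sigma_0)=0$. Hence the limit satisfies $G(s)\le\eta+C_\eta(s-\sigma_0)$ on this half, and $G\to0$ at $\sigma_0$. The same argument on the right half gives $G\to0$ at $\sigma_1$. The submodel is therefore Neumann.
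\end{proof}

\section{Closed manifolds, sharpness and rigidity}\label{sec5}

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. We use a standard way of closing up a warped product. Let $\varrho$ be smooth on $[z_0,z_1]$ and positive inside, with $\varrho''+\kappa\varrho\le0$. Suppose $\varrho=\sn|z-z_i|$ near each $z_i$. Then $dz^2+\varrho^2g^{S^m}$ is a smooth metric on $S^n$ with sectional curvature at least $\kappa$.

To see this we need only check that $E=(\varrho')^2+\kappa\varrho^2\le1$. The function $E$ is nonincreasing where $\varrho'\ge0$, nondecreasing where $\varrho'\le0$, and equal to $1$ at the ends. If $\kappa>0$, then $\varrho$ is concave. If $\kappa\le0$, then $E\le0$ at critical points of $\varrho$. In both cases $E\le1$.

Such functions arise by smoothing a minimum of solutions of $y''+\kappa y=0$. We convolve with a narrow even smooth kernel $\chi\ge0$ satisfying $\int\chi\sn'=1$. This preserves the inequality $y''+\kappa y\le0$ and changes nothing away from the corners.

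\subsection{Failure of comparison with an arbitrary model}

\begin{proof}[Proof of Theorem \ref{counter}]
Here $(\rho')^2+\kappa\rho^2>0$. We may scale $\rho$, translate $z$, and reverse the signs of $z$ and $u$ together. So we assume that $\rho=\sn$ and $a>0$, with $b<\pi/\sqrt\kappa$ if $\kappa>0$. Put $h=m\rho'/\rho$.

Let $M$ have the metric $dr^2+\varrho^2g^{S^m}$, $0\le r\le L$, where $L>b$ and $\varrho=\sn$ on $[0,b]$. For $\kappa>0$ we take the round sphere. Otherwise we smooth $\min\{\sn r,\sn(L-r)\}$ with $L>2b$.

Choose $r_1<r_2$ and $\delta>0$ with $a<r_1-\delta$ and $r_2+\delta<b$. There is a smooth function $V:[0,L]\to[a,b]$ such that
\begin{itemize}
\item $V=a+r^2$ near $0$, and $V=b-(L-r)^2$ near $L$;
\item $V'>1$ on $(r_1,r_2)$, and $0<V'<1$ on $(0,r_1)\cup(r_2,L)$;
\item $V(r_1)=r_1-\delta$, $V(r_2)=r_2+\delta$, and $V''(r_i)=h(V(r_i))-h(r_i)$.
\end{itemize}
Indeed, $h$ is strictly decreasing, so the prescribed second derivatives have the required signs $V''(r_1)>0>V''(r_2)$. The prescribed mean value of $V'$ exceeds $1$ on the middle interval and lies in $(0,1)$ on the other two.

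Let $v=V(r)$. The function $|Dv|^2-1$ vanishes only at $r=r_1,r_2$, and these zeros are simple. There $\Delta v=V''+h(r)=h(v)$. Hence
\[
\frac{h(v)-\Delta v}{|Dv|^2-1}
\]
is a smooth radial function on $M$. It equals $k(v)$ for some $k\in C^\infty[a,b]$; at the poles this holds because a smooth even function of $r$ is a smooth function of $r^2$.

Define $\varphi$ by $\varphi'=\exp\int k$, and $q$ by $q(\varphi)=-\varphi''-h\varphi'$. Then $\varphi$ is a model, and $u=\varphi(v)$ satisfies
\[
\Delta u=\varphi'(v)\big(\Delta v+k(v)|Dv|^2\big)=\varphi'(v)\big(h(v)+k(v)\big)=-q(u).
\]
For the points $x,y$ with $r=r_1,r_2$ on one meridian, we have $\psi(u(y))-\psi(u(x))=d(x,y)+2\delta$.
\end{proof}

\subsection{Sharpness for smooth solutions}
The extremal solutions in Theorem \ref{main}(b) may be constant on open sets, where our notion of solution imposes no equation. For semilinear equations, models of finite length are also limits of classical solutions on closed manifolds. The manifolds collapse as in the examples for the first eigenvalue in \cite{Kr,AC}.

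\begin{prop}
Let $q\in C^\infty(\R)$, and let $\varphi$ be a Neumann model for $\Delta u+q(u)=0$ on a bounded interval $(a,b)$. Then there are rotationally symmetric metrics on $S^n$, with sectional curvature at least $\kappa$ and diameters tending to $b-a$, which carry smooth solutions $\varphi_\e(z)$ with $\varphi_\e\to\varphi$ in $C^1_{\mathrm{loc}}(a,b)$. The minimum and maximum of $\varphi_\e$ tend to $\varphi(a)$ and $\varphi(b)$.
\end{prop}

\begin{proof}
If $\rho(a)=\rho(b)=0$, then $\varphi$ itself gives a weak, hence smooth, solution on the round sphere. Otherwise we may assume by symmetry that $\rho(b)>0$. Change $q$ away from the range of $\varphi$ so that it has compact support. The solution $\varphi$ continues past $b$, and $\varphi''(b)=-q(\varphi(b))\ne0$ by uniqueness. So $\varphi'$ changes sign at $b$.

For $c$ near $b$ and small $\e>0$, let $\varrho$ be a smoothing of
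\[
\min\{\sn(z-a-\e),\ \e\rho(z),\ \sn(c-z)\},\qquad a+\e\le z\le c.
\]
We take the kernel independent of $c$ and so narrow that the values change by a factor of at most $2$. Then $\varrho=\e\rho$ outside $O(\e)$-neighbourhoods of the ends. On $[a+\e,c)$ solve
\[
\varphi_\e'(z)=-\int_{a+\e}^z\Big(\frac{\varrho(x)}{\varrho(z)}\Big)^mq(\varphi_\e(x))\,dx,\qquad\varphi_\e(a+\e)=\varphi(a).
\]
For $z$ bounded away from $c$, the kernels are uniformly bounded and converge to $(\rho(x)/\rho(z))^m$. By Gronwall's inequality $\varphi_\e\to\varphi$ uniformly on such sets, and hence also in $C^1_{\mathrm{loc}}(a,c)$. By dominated convergence,
\[
\e^{-m}\int_{a+\e}^c\varrho^mq(\varphi_\e)\,dz\longrightarrow\int_a^c\rho^mq(\varphi)\,dz=-\rho(c)^m\varphi'(c).
\]
The left side is continuous in $c$, so it vanishes for some $c=c_\e\to b$. For this choice
\[
\varphi_\e'(z)=\int_z^{c}\Big(\frac{\varrho(x)}{\varrho(z)}\Big)^mq(\varphi_\e(x))\,dx=O(c-z)
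\]
on the right half of the interval, uniformly in $\e$. So $\varphi_\e(z)$ is a $C^1$ weak solution on $S^n$, and is therefore smooth. The same bound gives the convergence of the extrema. The diameters converge because $\varrho=O(\e)$.
\end{proof}

\subsection{The case of equality}
Once the estimate is known, rigidity follows by the usual Bochner argument.

\begin{prop}
Suppose that $\alpha,\beta,q$ are smooth and $\Gamma$ is bounded. Let $u\in C^1(M)$ be a Lipschitz solution which is smooth where $Du\ne0$. Assume $|Du|=\Gamma(u)>0$ at a point $x$, and let $\varphi:(a,b)\to I$ be the model of Theorem \ref{main}(b) whose range contains $u(x)$. Then the component $U$ of $u^{-1}(\varphi((a,b)))$ containing $x$ is isometric to $((a,b)\times\Sigma,\ dz^2+\rho^2g^\Sigma)$ for some $\Sigma$, and $u=\varphi(z)$ on $U$.
\end{prop}

\begin{proof}
On $U$ put $v=\varphi^{-1}(u)$, $y=|Dv|^2\le1$ and $h=m\rho'/\rho$. Where $y>0$, equation \eqref{pde} has the form
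\[
\Delta v+(A(v,y)-1)v_{\nu\nu}=\Phi(v,y),
\]
with $A>0$ and $\Phi$ smooth and $\Phi(\cdot,1)=h$. Also $v_{\nu\nu}=\langle Dy,Dv\rangle/(2y)$ and $|D^2v|^2\ge(\Delta v-v_{\nu\nu})^2/m$. So near a point where $y=1$, Bochner's formula gives
\[
\tfrac12\big(\Delta y+(A-1)y_{\nu\nu}\big)\ge h'(v)+\frac{h(v)^2}{m}+m\kappa-C(1-y+|Dy|).
\]
The first three terms on the right cancel. By the strong maximum principle the set $\{y=1\}$ is open. It is also closed in $U$, so $y\equiv1$.

Now $\Delta v=h(v)$, and equality in Bochner's formula forces $D^2v=(\rho'/\rho)(v)\,(g-dv\otimes dv)$. The integral curves of $Dv$ are unit speed geodesics. By completeness they continue in $U$ for all values $v\in(a,b)$. Their flow from the level set $\Sigma\subset U$ through $x$ is the required isometry.
\end{proof}

\end{document}
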